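\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Iterates and $o$-bounded free topological groups]{Iterates of functions and $o$-bounded free topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh, Repov\v{s}, and Zdomskyy proved that, in the absence of $Q$-points, the $o$-boundedness of the free topological group over a Tychonov space $X$ is equivalent to the Scheepers property of all continuous metrizable images of $X$. We give a short proof of their theorem, including its statements about finite powers and the free abelian group. The theory of multicovered spaces and semifilters is replaced by one elementary lemma on iterates of functions from $\w$ to $\w$.
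\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof of the characterization of $o$-bounded free topological groups found in \cite{BRZ}, which consistently solves a problem of Hern\'andez, Robbie, and Tkachenko \cite{HRT}.

Let $G$ be a topological group with unit $e$. Following Okunev and Tkachenko, we call $G$ \emph{$o$-bounded} if, given neighborhoods $U_n$ of $e$, $n\in\w$, one can choose finite sets $F_n\subset G$ so that the sets $U_nF_n$ cover $G$. A space $T$ is \emph{Scheepers} if, given open covers $u_n$ of $T$, $n\in\w$, one can choose finite families $v_n\subset u_n$ so that every finite subset of $T$ is contained in one of the sets $\bigcup v_n$.

We write $F(X)$ and $A(X)$ for the free and the free abelian topological group over a Tychonov space $X$. Both are algebraically generated by their subspace $X$, and a continuous map from $X$ to a topological group (an abelian one in the case of $A(X)$) extends to a continuous homomorphism.

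A free ultrafilter on $\w$ is a \emph{$Q$-point} if every finite-to-one map $\w\to\w$ is injective on some member of it. Miller \cite{Mi} showed that there are no $Q$-points in Laver's model. We shall prove the following result, which is Theorem~1.2 of \cite{BRZ}.

\begin{theorem}[Banakh, Repov\v{s}, Zdomskyy]\label{main}
Suppose that $Q$-points do not exist, and let $X$ be a Tychonov space. Then these statements are equivalent:
\begin{enumerate}
\item every finite power of $F(X)$ is $o$-bounded;
\item $F(X)$ is $o$-bounded;
\item $A(X)$ is $o$-bounded;
\item all continuous metrizable images of $X$ are Scheepers.
\end{enumerate}
\end{theorem}

The equivalence $(3)\Leftrightarrow(4)$ was obtained earlier, in ZFC, by Zdomskyy \cite{Zd}, and is quoted in \cite{BRZ}. The hard implication is $(4)\Rightarrow(1)$. In \cite{BRZ} it is derived from a preservation theorem for semi-direct products of multicovered spaces, by way of coherence and left subcoherence of semifilters and the theory of semi-multicovered groupoids.

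We keep the general plan of that paper: a covering property is lifted from a generating set to the whole group, using an ultrafilter which is not a $Q$-point. What we change is the way of lifting it. If $x=vc$ and $x'=v'c'$ with $v,v'$ close to $e$, then $xx'=v(cv'c^{-1})cc'$. So the precision needed for $x'$ depends on the element $c$ used to approximate $x$. We record this dependence by a function $\w\to\w$, and then products in the group are controlled by iterates of that function. Words of all lengths can thus be treated at once.

Section~\ref{iter} contains the lemma on iterates, the only place where the assumption on $Q$-points enters. In Section~\ref{groups} we apply it to topological groups. Section~\ref{free} deals with free groups and completes the proof of Theorem~\ref{main}. No result of \cite{BRZ} or \cite{Zd} is assumed. We use only two textbook facts, the Birkhoff--Kakutani construction of pseudometrics and the existence of partitions of unity on metrizable spaces; both are stated in Section~\ref{free}.

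\section{Non-dominating families and their iterates}\label{iter}

A family $Y\subset\w^\w$ is \emph{non-dominating} if there is $f\in\w^\w$ such that each $y\in Y$ satisfies $y(n)\le f(n)$ for infinitely many $n$. It is \emph{directed} if any two of its members have a common pointwise upper bound in $Y$. By $y^k$ we denote the $k$-th iterate of $y$.

A connection between $Q$-points and composition in $\w^\w$ is already present in \cite[Proposition~7.5 and Corollary~8.4]{BRZ} and \cite[Corollary~1.4]{BRZ2}, as an application of the general theory. We proceed in the opposite order, proving a statement about functions first.

\begin{lemma}\label{iterates}
Suppose that $Q$-points do not exist. If $Y\subset\w^\w$ is a directed non-dominating family of nondecreasing functions, then $\{y^k:y\in Y,\ k\ge1\}$ is non-dominating.
\end{lemma}

\begin{proof}
Let $f$ witness that $Y$ is non-dominating. We may assume that $f$ is increasing and $f(n)>n$ for all $n$. Put $m_0=0$, $m_{j+1}=f(m_j)$, and
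$$B_y=\{j\in\w:y(m_j)\le m_{j+2}\}\qquad(y\in Y).$$
If $y(n)\le f(n)$ and $m_j\le n<m_{j+1}$, then $y(m_j)\le f(n)\le m_{j+2}$. Hence each $B_y$ is infinite. As $Y$ is directed, so are the finite intersections of these sets, and some free ultrafilter $\U$ contains them all.

Since $\U$ is not a $Q$-point, there is a finite-to-one map $\varphi:\w\to\w$ which is injective on no member of $\U$. Every $B\in\U$ meets fibers of $\varphi$ in arbitrarily large sets. Indeed, otherwise $B$ would be a finite union of sets on which $\varphi$ is injective, and one of them would be in $\U$. Take $h\in\w^\w$ with
$$h(m_j)=\max\{m_i:\varphi(i)=\varphi(j)\}\qquad(j\in\w).$$

Fix $y\in Y$, $k\ge1$, and $N\in\w$. The set $B_y\setminus[0,N)$ belongs to $\U$, so it has $2k+1$ points in one fiber of $\varphi$. Taking every other one, we get points $j_0,\dots,j_k$ with $j_i+2\le j_{i+1}$, and therefore $y(m_{j_i})\le m_{j_{i+1}}$, for all $i<k$. Since $y$ is nondecreasing,
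$$y^k(m_{j_0})\le m_{j_k}\le h(m_{j_0}).$$
As $m_{j_0}\ge N$, this shows that $y^k(n)\le h(n)$ for infinitely many $n$.
\end{proof}

\section{Scheepers-bounded sets in topological groups}\label{groups}

A subset $S$ of a topological group $G$ is \emph{Scheepers-bounded} if, given neighborhoods $U_n$ of $e$, $n\in\w$, one can choose finite sets $K_n\subset S$ so that every finite subset of $S$ is contained in $U_nK_n$ for some $n$ (cf.\ \cite{MT}). We note two standard consequences of the definition.
\begin{itemize}
\item[(a)] For every neighborhood $V$ of $e$ there is a countable set $D$ with $S\subset VD$. To see this, take $U_n=V$ for all $n$.
\item[(b)] The words ``for some $n$'' can be replaced by ``for infinitely many $n$''. To see this, choose sets $K_{i,n}$, $n\ge i$, for each tail $\la U_n\ra_{n\ge i}$, and put $K_n=\bigcup_{i\le n}K_{i,n}$.
\end{itemize}

For $E\subset G$, the symbol $E^k$ stands for the set of products of $k$ elements of $E$, with $E^0=\{e\}$. The next theorem is a one-sided form of \cite[Corollary~6.3]{BRZ}. The first step of its proof is a diagonal argument of the kind familiar from Guran's work on $\w$-bounded groups \cite{Gu}.

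\begin{theorem}\label{generate}
Suppose that $Q$-points do not exist. Let $S\ni e$ be a Scheepers-bounded subset of a topological group $G$ such that $G=\bigcup_{k\ge1}S^k$. Then $G$ is Scheepers-bounded.
\end{theorem}

\begin{proof}
Fix neighborhoods $U_n$ of $e$, $n\in\w$.
\smallskip

\emph{Step 1: refining the neighborhoods.} Let $V_0=U_0$. Given $V_n$, use (a) to find points $d_{n,j}$ with $S\subset\bigcup_{j\in\w}V_nd_{n,j}$, and put $C_n=\{e\}\cup\{d_{i,j}:i,j\le n\}$. Since $C_n$ is finite, there is a neighborhood $V_{n+1}\subset U_{n+1}$ of $e$ such that
$$V_{n+1}V_{n+1}\subset V_n\qquad\text{and}\qquad C_nV_{n+1}\subset V_nC_n.$$
The sets $V_n$ decrease, the sets $C_n$ increase, and $S\subset\bigcup_{m\in\w}V_nC_m$ for every $n$.
\smallskip

\emph{Step 2: passing to functions.} For a finite set $E\subset S$ define
$$y_E(n)=\min\{m\ge n:EV_m\subset V_nC_m\}.$$
The minimum exists: there is $l>n$ with $E\subset V_{n+1}C_l$, and then
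$$EV_{l+1}\subset V_{n+1}C_lV_{l+1}\subset V_{n+1}V_lC_l\subset V_nC_{l+1}.$$
Clearly $y_E(n)$ is nondecreasing both in $n$ and in $E$. Thus the functions $y_E$ form a directed family $Y$ of nondecreasing functions.

We check that $Y$ is non-dominating. By (b), there are finite sets $K_n\subset S$ such that each finite $E\subset S$ lies in $V_{n+1}K_n$ for infinitely many $n$. Put $f(n)=y_{K_n}(n+1)$. Whenever $E\subset V_{n+1}K_n$, we have
$$EV_{f(n)}\subset V_{n+1}K_nV_{f(n)}\subset V_{n+1}V_{n+1}C_{f(n)}\subset V_nC_{f(n)},$$
and so $y_E(n)\le f(n)$.
\smallskip

\emph{Step 3: iterating.} By Lemma~\ref{iterates}, there is $h\in\w^\w$ such that each iterate $y_E^k$ satisfies $y_E^k(n)\le h(n)$ for infinitely many $n$. We show that the finite sets $F_n=(C_{h(n)})^n$ are as required.

Any finite subset of $G$ is contained in $E^k$ for some finite $E\subset S$ and $k\ge1$. Choose $n\ge k$ with $y_E^k(n)\le h(n)$, and put $n_i=y_E^i(n)$. Then $n=n_0\le\dots\le n_k\le h(n)$ and $EV_{n_{i+1}}\subset V_{n_i}C_{n_{i+1}}$ for $i<k$. Consequently,
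$$E^k\subset E^kV_{n_k}\subset E^{k-1}V_{n_{k-1}}C_{n_k}\subset\dots\subset V_{n}C_{n_1}\cdots C_{n_k}\subset U_nF_n,$$
where the last inclusion holds because $k\le n$ and $e\in C_{h(n)}$.
\end{proof}

\section{The $o$-boundedness of free topological groups}\label{free}

The two lemmas of this section hold in ZFC. Here are the classical facts on which they rest.
\begin{itemize}
\item For any neighborhoods $U_n$, $n\in\w$, of the unit of a topological group there is a continuous right-invariant pseudometric $\rho$ on the group such that $\rho(g,e)<2^{-n}$ implies $g\in U_n$; see \cite[Lemma~3.3.10]{AT}.
\item For any open cover $u$ of a metrizable space $T$ there are continuous functions $p_U:T\to[0,1]$, $U\in u$, with sum $1$, such that $p_U$ vanishes outside $U$ and each point has a neighborhood on which all but finitely many $p_U$ vanish; see \cite[Theorems~5.1.3 and 5.1.9]{En}.
\end{itemize}

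\begin{lemma}\label{generators}
If all continuous metrizable images of a Tychonov space $X$ are Scheepers, then the set $S=X\cup X^{-1}\cup\{e\}$ is Scheepers-bounded in $F(X)$.
\end{lemma}

\begin{proof}
Given neighborhoods $U_n$ of $e$, take $\rho$ as above and consider the continuous pseudometric $d(x,a)=\rho(x,a)+\rho(x^{-1},a^{-1})$ on $X$. Identifying points at distance zero, we get a continuous metrizable image of $X$. Apply its Scheepers property to the covers by open balls of radius $2^{-n}$. This gives finite sets $L_n\subset X$ such that for every finite $E\subset X$ there is $n$ for which each $x\in E$ has some $a\in L_n$ with $d(x,a)<2^{-n}$. The last inequality implies $x\in U_na$ and $x^{-1}\in U_na^{-1}$. So the sets $K_n=L_n\cup L_n^{-1}\cup\{e\}$ are as required.
\end{proof}

The next lemma is due to Zdomskyy \cite{Zd}. So is the idea of testing a sum of generators against nonnegative functions \cite[Lemma~16]{Zd}; we apply it to a partition of unity.

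\begin{lemma}\label{abelian}
If $A(X)$ is $o$-bounded and $q$ is a continuous map of $X$ onto a metrizable space $T$, then $T$ is Scheepers.
\end{lemma}

\begin{proof}
Let $u_n$, $n\in\w$, be open covers of $T$, with partitions of unity $\la p_{n,U}\ra_{U\in u_n}$ as above. Let $Z_n$ be the space of finitely supported real functions on $u_n$ with the norm $\|z\|=\sum_{U}|z(U)|$. By local finiteness, $x\mapsto\la p_{n,U}(q(x))\ra_{U\in u_n}$ is a continuous map from $X$ to $Z_n$. Extend it to a continuous homomorphism $P_n:A(X)\to Z_n$, and put $W_n=\{w\in A(X):\|P_n(w)\|<1\}$. There are finite sets $F_n$ with $A(X)=\bigcup_{n\in\w}(W_n+F_n)$. Let $v_n\subset u_n$ be the union of the supports of the functions $P_n(b)$, $b\in F_n$. This family is finite.

Given $x_1,\dots,x_k\in X$, write $x_1+\dots+x_k=w+b$ with $w\in W_n$ and $b\in F_n$ for some $n$. As $P_n(b)$ vanishes outside $v_n$,
$$\sum_{i=1}^k\ \sum_{U\in u_n\setminus v_n}p_{n,U}(q(x_i))=\sum_{U\in u_n\setminus v_n}P_n(w)(U)\le\|P_n(w)\|<1.$$
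All terms on the left are nonnegative, while $\sum_{U\in u_n}p_{n,U}(q(x_i))=1$. Hence for each $i$ there is $U\in v_n$ with $p_{n,U}(q(x_i))>0$. Thus $q(x_1),\dots,q(x_k)\in\bigcup v_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(1)\Rightarrow(2)$ is immediate, and $(2)\Rightarrow(3)$ holds because $A(X)$ is a continuous homomorphic image of $F(X)$. Lemma~\ref{abelian} gives $(3)\Rightarrow(4)$.
\smallskip

$(4)\Rightarrow(1)$. By Lemma~\ref{generators} and Theorem~\ref{generate}, the group $F(X)$ is Scheepers-bounded. Given neighborhoods $O_n$ of the unit in a finite power of $F(X)$, choose neighborhoods $U_n$ of $e$ with $U_n\times\dots\times U_n\subset O_n$. There are finite sets $F_n$ such that every finite subset of $F(X)$ lies in some $U_nF_n$. Applying this to the set of coordinates of a point, we see that the sets $O_n\cdot(F_n\times\dots\times F_n)$ cover the power.
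\end{proof}

\begin{remark}
Lemma~\ref{iterates} fails as soon as there is a $Q$-point $\U$; the following example is a discrete counterpart of \cite[Theorem~6.4]{BRZ}. For $A\in\U$ put $y_A(n)=1+\min\{a\in A:a\ge n\}$. These nondecreasing functions form a directed family, which is non-dominating since $y_A(n)=n+1$ on $A$. Given an increasing $h\in\w^\w$, take $0=m_0<m_1<\cdots$ with $m_{j+1}>h(m_j)$. Some $A\in\U$ meets each interval $[m_j,m_{j+1})$ at most once and meets no two adjacent ones. Then $y_A^2(n)>h(n)$ for all $n$. Thus the conclusion of the lemma is equivalent to the absence of $Q$-points. We do not decide whether this assumption is needed in Theorem~\ref{main} itself.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AT} A.~Arhangel'skii, M.~Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press, Paris, 2008.

\bibitem{BRZ} T.~Banakh, D.~Repov\v{s}, L.~Zdomskyy, \emph{$o$-Boundedness of free topological groups}, Topology Appl. \textbf{157} (2010), 466--481; arXiv:0904.1389.

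\bibitem{BRZ2} T.~Banakh, D.~Repov\v{s}, L.~Zdomskyy, \emph{On the length of chains of proper subgroups covering a topological group}, Arch. Math. Logic \textbf{50} (2011), 411--421; arXiv:1011.1031.

\bibitem{En} R.~Engelking, \emph{General Topology}, Heldermann Verlag, Berlin, 1989.

\bibitem{Gu} I.~Guran, \emph{On topological groups close to being Lindel\"of}, Soviet Math. Dokl. \textbf{23} (1981), 173--175.

\bibitem{HRT} C.~Hern\'andez, D.~Robbie, M.~Tkachenko, \emph{Some properties of $o$-bounded and strictly $o$-bounded groups}, Appl. Gen. Topol. \textbf{1} (2000), 29--43.

\bibitem{MT} M.~Machura, B.~Tsaban, \emph{The combinatorics of the Baer--Specker group}, Israel J. Math. \textbf{168} (2008), 125--151; arXiv:math/0508146.

\bibitem{Mi} A.~W.~Miller, \emph{There are no $Q$-points in Laver's model for the Borel conjecture}, Proc. Amer. Math. Soc. \textbf{78} (1980), 103--106.

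\bibitem{Zd} L.~Zdomskyy, \emph{$o$-Boundedness of free objects over a Tychonoff space}, Mat. Stud. \textbf{25} (2006), 10--28; arXiv:math/0509607.

\end{thebibliography}

\end{document}
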